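\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,float}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{note}[theorem]{Note}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Tr}{\mathrm{Tr}}
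\newcommand{\diag}{\mathrm{diag}}

\title{\Large Braided fusion categories whose global dimension\\ has square-free norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the braided fusion categories whose global dimension has square-free norm, without assuming a pivotal structure. Apart from the Fibonacci category $\Fib$ and its Galois conjugate $\Fib^\sigma$, each is an equivariantization of a pointed category, possibly multiplied by $\Fib\boxtimes\Fib^\sigma$. This extends Schopieray's theorem for prime norm. The proof treats one prime at a time. If a nondegenerate braided fusion category has integer global dimension not divisible by $4$, then every odd prime dividing this integer exactly once is the dimension of a Deligne factor. The braiding cannot be dropped from the classification: there are counterexamples in dimension $21$ and in infinitely many other square-free dimensions.
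\end{abstract}

\section{Introduction}

A fusion category $\cC$ over $\C$ has a Frobenius-Perron dimension $\FP(\cC)$ and a global dimension $\dim(\cC)$. If the first is a rational integer, then the two agree. The converse fails, since $\Fib\boxtimes\Fib^\sigma$ has global dimension $5$ and irrational Frobenius-Perron dimension. So the many classification results for integer Frobenius-Perron dimension (see \cite{BYZ,BD} for square-free and almost square-free braided categories) do not apply to a category of which only the global dimension is known.

Schopieray \cite[Theorem 5.12]{S} proved that a spherical braided fusion category whose global dimension has prime norm is pointed, $\Fib$, $\Fib^\sigma$, or $\Fib\boxtimes\Fib^\sigma$. He also showed that $\Fib$ and $\Fib^\sigma$ are the only spherical fusion categories whose dimension is irrational of square-free norm \cite[Theorem 4.13]{S}. Yu treated spherical braided categories of integer dimension at most $10$ \cite{Yu22} and, recently, of dimension $2p$ \cite{Yu26}. In another direction, Meng, Schopieray and Yu \cite{MSY} removed both the braiding and the spherical structure when the dimension is a prime. Sphericality is a genuine hypothesis for fusion categories, by an example of Lin and Zheng \cite{LZ}.

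Our main result, Theorem \ref{main}, covers every square-free norm and assumes no pivotal structure. It states that a braided fusion category whose global dimension has square-free norm is $\Fib$, $\Fib^\sigma$, $\cP^G$, or $\cP^G\boxtimes\Fib\boxtimes\Fib^\sigma$, where $\cP^G$ is an equivariantization of a pointed braided category. It rests on Theorem \ref{local}, which concerns a single odd prime $p$ and a nondegenerate braided category whose dimension need not be square-free or rational. If $p$ divides the dimension exactly once and is unramified in the field it generates, then a factor of dimension $p$ splits off, unless some simple object has squared norm $4$. Lastly, Proposition \ref{exotic} shows that Theorem \ref{main} and the theorem of \cite{MSY} do not have the obvious common generalization. The category $\Fib\boxtimes\Fib^\sigma$ is the first of an infinite family with square-free dimensions $m(m+4)$ and irrational Frobenius-Perron dimensions, and the other members admit no braiding.

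The arguments in \cite{S} compare traces of cyclotomic integers with the global dimension, which is effective when the dimension is prime. We apply such comparisons to the $p$-primary factor of the $S$-matrix. After scaling, it is an integral matrix whose columns have squared length $p$, however large the dimension is. The model is Brauer's theory of groups whose order is divisible by $p$ exactly once \cite{Brauer}. Integrality comes from a congruence for the indicators of Ng and Schauenburg \cite{NS}, of the kind used for the Cauchy theorem in \cite{BNRW}. We follow \cite{MSY} in passing to the center of the sphericalization, and \cite{BRWZ,Yu26} in using the theta subgroup of $SL_2(\Z)$.

\begin{figure}[H]
\centering
$\begin{array}{|c|c|c|c|}
\hline \text{Notation}&\text{Meaning}&\text{Notation}&\text{Meaning}\\\hline\hline
\zeta_n&\exp(2\pi i/n)&D&\dim(\cC)\\\hline
\phi&(1+\sqrt5)/2&\tC&\text{sphericalization of }\cC\\\hline
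\fp&\text{a prime of }\overline{\Q}\text{ above }p&I&\text{lifts to }\tC\text{ of the simple objects}\\\hline
\LL&\text{inertia field of }\fp&d_X,\ \theta_X&\text{dimension and twist of }X\\\hline
\end{array}$
\caption{Notation used throughout}
\end{figure}

\section{Preliminaries}

\subsection{Cyclotomic integers}

For a prime $p$, choose a valuation ring of $\overline\Q$ whose maximal ideal $\fp$ contains $p$. We call its elements \emph{$p$-integral} and its units \emph{$p$-units}, and we take congruences modulo $\fp$. The choice is arbitrary. The field $\Q(\zeta_{p^k})$ has only one prime above $p$, with residue field $\mathbb F_p$. Let $\LL\subset\overline\Q$ be the fixed field of the inertia group of $\fp$. Elements of $\Q(\zeta_{p^k})$ which are linearly independent over $\Q$ remain so over $\LL$. On cyclotomic fields, Galois automorphisms commute with complex conjugation, so they preserve unitarity of matrices.

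\begin{lemma}\label{small}
\begin{itemize}
\item[(a)] A vector of cyclotomic integers of squared length $c\in\Z$ has at most $c$ nonzero entries. If it has $c$, they are roots of unity.
\item[(b)] If $\alpha\ne0$ is a cyclotomic integer and all conjugates of $|\alpha|^2$ are at most $2$, then $|\alpha|^2\in\{1,2\}$.
\item[(c)] Let $p\geq5$ and $0\neq\alpha=\sum_{i=0}^{p-1}\alpha_i\zeta_p^i$ with $\alpha_i\in\Z$. The trace of $|\alpha|^2$ from $\Q(\zeta_p)$ to $\Q$ is
\begin{equation}\label{trace}
\Tr|\alpha|^2=p\sum_i\alpha_i^2-\Big(\sum_i\alpha_i\Big)^2=\sum_{i<j}(\alpha_i-\alpha_j)^2.
\end{equation}
It equals $p-1$ if $\alpha$ is a root of unity. Otherwise it is at least $2(p-2)$, with equality only for $\alpha=\pm\zeta_p^i(1+\zeta_p^j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the arithmetic-geometric mean inequality and Kronecker's theorem. For (b), take the norm of $|\alpha|^2-1$, whose conjugates lie in $(-1,1]$. For (c), count the pairs with $\alpha_i\ne\alpha_j$.
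\end{proof}

\subsection{Fusion categories}

Our general references are \cite{EGNO,ENO,DGNO}. The Frobenius-Perron dimension of a fusion subcategory divides $\FP(\cC)$, which divides $D=\dim(\cC)$ \cite[Propositions 8.15 and 8.22]{ENO}. Every Galois conjugate of $\FP(X)$ has absolute value at most $\FP(X)$. The non-pointed fusion categories of rank $2$ are $\Fib$ and $\Fib^\sigma$, of dimensions $1+\phi^2$ and $1+\phi^{-2}$ \cite{O03}. Each has two braidings, both nondegenerate, and we use the same symbol for either.

If $\cC$ is nondegenerate braided, the centralizer of a fusion subcategory $\mathcal K$ has dimension $D/\dim(\mathcal K)$. A nondegenerate subcategory of any braided fusion category is a Deligne factor, with its centralizer as complement \cite[Theorems 3.10 and 3.13]{DGNO}. De-equivariantization by $\mathrm{Rep}(G)$ divides both dimensions by $|G|$ \cite[Proposition 4.26]{DGNO}.

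\subsubsection{Sphericalization}

Every fusion category $\cC$ has a \emph{sphericalization} $\tC$, a spherical fusion category with a tensor functor to $\cC$ \cite[Section 7.21]{EGNO}. Each simple object of $\cC$ has two lifts $X$ and $\delta X$, where $\delta$ is a lift of $\one$ with $d_\delta=-1$, and its squared norm is $d_X^2$. Fix a set $I\ni\one$ containing one lift of each simple object. Then $\sum_{X\in I}d_X^2=D$, and $I$ is a $\Z$-basis of the ring $R:=K(\tC)/(\delta+1)$. Replacing $X\in I$ by $\delta X$ changes the sign of a basis vector. A braiding on $\cC$ lifts to $\tC$; then $\delta$ centralizes $\tC$ and $\theta_\delta=-1$.

\subsubsection{The modular representation}\label{modrep}

In a spherical braided fusion category, let $S(X,Y)$ be the trace of the double braiding on $X^*\otimes Y$. Then $\omega_X:=S(X,-)/d_X$ is a character of the Grothendieck ring. Let $\cZ$ be the Drinfeld center of a spherical fusion category. Its Grothendieck ring has basis vectors $e_X$, and we write $N_x$ for the matrix of multiplication by $x$. Every character is some $\omega_X$, and $SN_xS^{-1}=\diag(\omega_X(x))$. We always write $V$ for the simple object of $\cZ$ with $\omega_V=\FP$.

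The assignment
\[
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto s:=S/\sqrt{\dim(\cZ)},\qquad
\ft=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto t:=\diag(\theta_X)
\]
defines a unitary representation $\rho$ of $SL_2(\Z/\ell\Z)$ over $\Q(\zeta_\ell)$, where $\ell$ is any multiple of the order of $t$ \cite{NS}. We take $\ell$ divisible by $2$ and by the prime under discussion. Let $\sigma_a$ send $\zeta_\ell$ to $\zeta_\ell^a$. By \cite[Theorem II]{DLN}, $\rho(\diag(a,a^{-1}))$ is a signed permutation matrix equal to $\sigma_a(s)s^{-1}$. Checking on $\fs$ and $\ft$ gives
\begin{equation}\label{galois}
\sigma_a(\rho(g))=\rho(g^{(a)}),\qquad g^{(a)}:=\diag(a,1)\,g\,\diag(a,1)^{-1}.
\end{equation}

Write $SL_2(\Z/\ell\Z)=\prod_pG_p$, where $G_p=SL_2(\Z/\ell_p\Z)$ and $\ell_p$ is the $p$-part of $\ell$. Correspondingly $s=\prod_ps_p$ and $t=\prod_pt_p$, and we set $s_{p'}:=s_p^{-1}s$. The diagonal entries $\theta_{X,p}$ of $t_p$ are the $p$-parts of the twists. We also write $\fs,\ft$ for their images in $G_p$, which is generated by $\ft$ and $\fs^{-1}\ft\fs$. By (\ref{galois}), $\rho(G_p)$ has entries in $\Q(\zeta_{\ell_p})$. Taking $a=-1$ gives $\overline{s_p}=s_p^{-1}$, so $s_p$ is symmetric.

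\section{Primary factors of the $S$-matrix}

\subsection{Results on Drinfeld centers}

\begin{lemma}\label{integral}
The matrices in $\rho(G_p)$ have entries in $\Z[\zeta_{\ell_p},1/p]$.
\end{lemma}

\begin{proof}
For a simple object $W$ and $m\geq1$, let $\beta$ be the automorphism $c_{W,W^{\otimes(m-1)}}(\theta_W\otimes\mathrm{id})$ of $W^{\otimes m}$, where $c$ is the braiding. Its $m$th power is the twist of $W^{\otimes m}$. Define
\[
\psi_m(W):=\sum_X\mathrm{trace}\big(\beta\mid\mathrm{Hom}(X,W^{\otimes m})\big)\,e_X
\]
and extend linearly. The coefficients are generalized Frobenius-Schur indicators \cite{NS}. The closure of $\beta$ together with its axis is the $(2,2m)$ torus link, with framing $m$ on $W$. Coloring the axis by $Y^*$ and evaluating in two ways gives $(S\psi_m(W))_Y=\theta_Y^{-m}\sum_Z[W\otimes Z:Y]\,\theta_Z^md_Z$. That is,
\begin{equation}\label{cable}
\psi_m(z)=s^{-1}t^{-m}N_zt^mse_\one\qquad\text{for all }z.
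\end{equation}
Let $m$ be a power of a prime $r$, and work modulo a prime above $r$. Then $\mathrm{trace}(\beta)^m\equiv\mathrm{trace}(\beta^m)$, and the $m$th power map is additive. So for every $r$-integral $z$,
\begin{equation}\label{frob}
(\psi_m(z)_X)^m\equiv\theta_X\,(z^m)_X.
\end{equation}

It suffices to show that $s^{-1}t_ps$ is $r$-integral for $r\neq p$. This matrix is $N_x$ for some $x$ of finite order. If $x$ is not $r$-integral, choose $\mu\equiv0$ such that $z=\mu x$ is $r$-integral and $z\not\equiv0$. Choose a power $m$ of $r$ which is $1$ modulo $\ell/\ell_r$ and so large that $z^m\equiv0$. Now $N_z\in\mu\rho(G_p)$ commutes with $t^{m-1}\in\rho(G_r)$. By (\ref{cable}), $\psi_m(z)=\psi_1(z)=tz$. Then (\ref{frob}) gives $z\equiv0$, a contradiction.
\end{proof}

The next lemma is used in two settings, so we state it for matrices.

\begin{lemma}\label{block}
Let $R$ be a commutative ring with finite $\Z$-basis $I\ni\one$. Let $S$ be an invertible symmetric matrix of algebraic integers, with $S(\one,\one)=1$, such that each $\omega_X=S(X,-)/S(X,\one)$ is a character of $R$. Let $\pi$ be a unitary representation of $G_p$ on $\C^I$ with entries in $\Z[\zeta_{\ell_p},1/p]$, with $\pi(\ft)$ diagonal and $\pi(\fs)$ symmetric. Suppose that $S=AM=MA$, where $M=\lambda\pi(\fs)$, $\lambda\in\Z[\zeta_{\ell_p}]$, and $A^{\pm1}$ are $p$-integral.

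Then $M$ has entries in $\Z[\zeta_{\ell_p}]$, and $M(\one,\one)$ is a $p$-unit. Moreover, there is a subset $B\ni\one$ of $I$ whose span is $\pi(G_p)$-invariant, and
\begin{equation}\label{rankone}
M(X,Y)\,M(\one,\one)\equiv M(X,\one)\,M(Y,\one)\qquad(X,Y\in B).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $M=A^{-1}S$ is $p$-integral, which gives the first claim. Let $B=\{X:\omega_X\equiv\omega_\one\}$ and let $\Pi$ be the coordinate projection onto $B$. Over our valuation ring, which is henselian, $R$ is a product of local rings. Multiplication by the identity of one of the factors is $S^{-1}\Pi S$, so this matrix is $p$-integral. Hence so is $\Pi':=\pi(\fs)^{-1}\Pi\pi(\fs)$, and its entries are algebraic integers. As $\Pi'$ is an orthogonal projection in every embedding, its diagonal entries are $0$ or $1$, and it is diagonal. So $\Pi$ commutes with $\pi(\fs\ft\fs^{-1})$ as well as $\pi(\ft)$, and therefore with $\pi(G_p)$.

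For $X\in B$ put $d_X=S(X,\one)$. Then $Se_X\equiv d_XSe_\one$, so $Me_X\equiv d_XMe_\one$. By symmetry, $M(X,Y)\equiv d_Xd_YM(\one,\one)$ on $B$, which gives (\ref{rankone}). Finally, $Me_\one=A^{-1}Se_\one$ is supported on $B$ and is nonzero modulo $\fp$. So $M(\one,\one)$ is a $p$-unit.
\end{proof}

\subsection{Results on nondegenerate braided fusion categories}

For the rest of this section and all of Section \ref{odd}, $\cC$ is a nondegenerate braided fusion category and $p$ is an odd prime. We assume that $p$ is unramified in $\Q(D)$ and that $D/p$ is an algebraic integer coprime to $p$. Let $S$ be the $S$-matrix of $\tC$ restricted to $I$. Let $\chi$ be the Legendre symbol modulo $p$ and $\lambda$ the quadratic Gauss sum, so that $\lambda^2=\pm p$ and $\sigma_a(\lambda)=\chi(a)\lambda$.

\begin{proposition}\label{data}
There is a unitary representation $\pi$ of $G_p$ on $\C^I$ for which $M:=\lambda\pi(\fs)$, $\tau:=\pi(\ft)$ and $h(a):=\pi(\diag(a,a^{-1}))$ have the following properties.
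\begin{itemize}
\item[(a)] The hypotheses of Lemma \ref{block} hold. The matrix $A$ has entries in $\LL$ and commutes with $\pi(G_p)$. The diagonal entries of $\tau$ satisfy $\tau_X/\tau_\one=\theta_{X,p}$.
\item[(b)] Each $h(a)$ is a signed permutation matrix, and $\sigma_a(M)=\chi(a)h(a)M$. Thus $(\Z/\ell_p\Z)^\times$ acts on $I$, with
\[
\sigma_a(M(X,Y))=\pm M(aX,Y)=\pm M(X,aY),\qquad\tau_{aX}=\tau_X^{a^2}.
\]
We write $X'$ for $(-1)X$.
\item[(c)] There is an eigenvector $u$ of $\tau$ such that $F:=Mu$ satisfies $F_\one=1$ and $|F_X|=\FP(X)$ for all $X$. If $M(X,\one)\neq0$, then $F_X$ is real.
\item[(d)] If $\one'=\one$, then $\FP(X')=\FP(X)$ for all $X$.
\end{itemize}
\end{proposition}

\begin{proof}
The center $\cZ=\cZ(\tC)$ has dimension $4D^2$. It contains $\tC$ and a copy $Y\mapsto\bar Y$ of $\tC$ with the reverse braiding. These centralize each other and intersect in the subcategory generated by $\delta$. So the objects $X\bar Y$ and $\delta X\bar Y$, for $X,Y\in I$, are simple and distinct. Counting dimensions, they are all the simple objects $W$ which centralize $\delta$, that is, those with $\omega_W(\delta)=-1$. Identify the span $\mathcal V$ of the vectors $e_{X\bar Y}-e_{\delta X\bar Y}$ with $\C^I\otimes\C^I$. Since $s(W,\delta W_1)=\omega_W(\delta)s(W,W_1)$, the operators $s$ and $t^2$ preserve $\mathcal V$. They act as $U\otimes\overline U$ for the unitary matrices $U=S/\sqrt D$ and $U=\diag(\theta_X^2)$ respectively.

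The group $\langle\fs,\ft^2\rangle$ contains every matrix in $SL_2(\Z)$ congruent to the identity modulo $2$. So $G_p$ acts on $\mathcal V$ by operators $\pi(g)\otimes\overline{\pi(g)}$, where $\pi$ is a projective unitary representation. The Schur multiplier of $G_p$ is trivial for odd $p$ \cite{Beyl}, so we take $\pi$ to be linear. Its entries are algebraic, and $\tau$ is diagonal with $\tau_X/\tau_\one=\theta_{X,p}$. The operator $U\otimes\overline U=U\otimes(U^{-1})^T$ determines $U$ up to a scalar. This has three consequences.
\begin{itemize}
\item[(i)] If $\sigma\in\mathrm{Gal}(\overline\Q/\Q)$ extends $\sigma_a$, then by (\ref{galois}) the representations $\sigma(\pi(g))$ and $\pi(g^{(a)})$ differ by a character of $G_p$. They agree on $\ft$, so they are equal.
\item[(ii)] If $U\otimes\overline U$ has $2$-power order and commutes with $G_p$, then $U$ commutes with $\pi(G_p)$. Indeed, the commutator is a character of $2$-power order, and $G_p$ is generated by elements of odd order.
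\item[(iii)] If $U$ has finite order and $U\otimes\overline U$ is integral at some prime, then so are $U^{\pm1}$. Indeed, the least valuations of the entries of $U$ and of $U^{-1}$ are both nonpositive, and their sum is nonnegative.
\end{itemize}
By (i), (iii) and Lemma \ref{integral}, $\pi$ has entries in $\Z[\zeta_{\ell_p},1/p]$, and $\pi(\fs)$ is symmetric as in Section \ref{modrep}. By (i), $h(a)$ is rational. Since $h(a)\otimes h(a)$ is a signed permutation matrix, so is $h(a)$, and (b) follows.

Let $A_0:=(S/\sqrt D)\pi(\fs)^{-1}$, so that $s_{p'}$ acts on $\mathcal V$ as $A_0\otimes\overline{A_0}$. By (ii), $A_0$ commutes with $\pi(G_p)$. The matrix $(S/\sqrt D)^4$ is scalar, and it fixes $e_\one$ because the $d_X$ are real. Hence $A_0^4=1$, and $A_0^{\pm1}$ are $p$-integral by (iii). An element of the inertia group fixes $s_{p'}$, so it multiplies $A_0$ by a fourth root of unity. This root is congruent to $1$ and hence equals $1$. Thus $A_0$ has entries in $\LL$. Likewise the $p$-unit $\sqrt D/\lambda$ lies in $\LL$, because its square does. Taking $A=(\sqrt D/\lambda)A_0$ proves (a).

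Put $F_X:=\theta_{X,2}\FP(X)$. By (ii), $\diag(\theta_{X,2}^2)$ commutes with $M$, so $F_X$ is real if $M(X,\one)\ne0$. Let $P$ be the coordinate projection onto the objects centralizing $\delta$. It commutes with $\rho(G_p)$, because both $P$ and $s^{-1}Ps=(1-N_\delta)/2$ commute with $t_p$. The vector $se_V$ is proportional to $(\FP(W))_W$, and $\theta_\delta=-1$. So $t_2Pse_V$ lies in $\mathcal V$ and is a nonzero multiple of $F\otimes\overline F$. Applying $s_p^{-1}$ gives $t_2Ps_{p'}e_V$, an eigenvector of $t_p$. So $u\otimes\overline u$ is an eigenvector of $\tau\otimes\overline\tau$, where $u=M^{-1}F$. Its diagonal coordinates show that the eigenvalue is $1$, so $u$ is an eigenvector of $\tau$. This proves (c).

Finally, let $\sigma$ be an element of the inertia group which inverts $\zeta_{\ell_p}$, and let $\kappa=s(\one,V)$. Since $\rho(\diag(-1,-1))$, taken in $G_p$, acts on $\mathcal V$ as $h(-1)\otimes h(-1)$, Equation (\ref{galois}) gives
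\[
|\sigma(\kappa\,\FP(X))|=|\kappa|\,\FP(X')\,\FP(\one').
\]
If $\one'=\one$, then $|\sigma(\kappa)|=|\kappa|$, and $\FP(X')=|\sigma(\FP(X))|\leq\FP(X)$. Exchanging $X$ and $X'$ proves (d).
\end{proof}

\section{Odd primes dividing the global dimension once}\label{odd}

We keep the notation of Proposition \ref{data}, and put $y:=Me_\one$ and $w:=Ae_\one$. Every column of $M$ has squared length $p$, and $y_\one$ is a $p$-unit. The vector $w$ has entries in $\LL$, it is supported on the objects $Z$ with $\tau_Z=\tau_\one$, and
\begin{equation}\label{dims}
d_X=\sum_ZM(X,Z)\,w_Z.
\end{equation}
For $k$ prime to $p$ and $c=-1/k$ we have $\fs^{-1}\ft^k\fs=\ft^c\,\diag(c,c^{-1})\,\fs\,\ft^c$ in $G_p$. Hence
\begin{equation}\label{bruhat}
M^*\tau^kM=\overline\lambda\,\tau^ch(c)M\tau^c=\overline\lambda\chi(c)\,\tau^c\sigma_c(M)\tau^c,
\end{equation}
and the $(\one,\one)$ entry of this identity is
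\begin{equation}\label{gauss}
\sum_X|y_X|^2\tau_X^k=\overline\lambda\chi(c)\,\tau_\one^{2c}\sigma_c(y_\one).
\end{equation}
By Lemma \ref{small}(a), $y$ has at most $p$ nonzero entries.

\begin{lemma}\label{full}
If $y$ has $p$ nonzero entries, then $\cC$ has an invertible object of order $p$, or $d_X=\pm2$ for some $X$.
\end{lemma}

\begin{proof}
The entries of $y$ on its support $B_0$ are roots of unity. By (\ref{rankone}), $M(X,Y)\ne0$ for all $X,Y\in B_0$. So these entries are also roots of unity, and the span of $B_0$ is $G_p$-invariant. The matrix $\tau$ is not scalar on this span, since otherwise $M$ would be.

Change lifts so that $y_X\equiv y_\one$ on $B_0$. By (\ref{rankone}), the restriction of $M$ to $B_0$ is $\epsilon M_0$, where $\epsilon=\pm1$ and the entries of $M_0$ have $p$-power order. Hence $\sigma_a(M_0(X,Y))=M_0(aX,Y)=M_0(X,aY)$, with no signs.

The involution $X\mapsto X'$ has a fixed point $Z\in B_0$, since $p$ is odd. Row $Z$ of $M_0$ is real, so all its entries are $1$. Any other row has sum zero and has $1$ in column $Z$, so it lists the $p$ distinct $p$th roots of unity. Therefore $Z$ is fixed by every $a$, and $B_0\setminus\{Z\}$ is a single orbit isomorphic to $\mathbb F_p^\times$. As $\tau$ is not scalar and $\tau_{aY}=\tau_Y^{a^2}$, the level sets of $\tau$ in $B_0$ are $\{Z\}$ and the pairs $\{Y,Y'\}$.

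Suppose $Z\ne\one$. Then $\xi:=M_0(\one,\one)$ is a primitive $p$th root of unity, and (\ref{dims}) gives $1=\epsilon(\xi w_\one+\overline\xi w_{\one'})$. Since $w$ has entries in $\LL$, this forces $p=3$ and $w_\one=w_{\one'}=-\epsilon$. Then $d_Z=\epsilon(w_\one+w_{\one'})=-2$.

Suppose $Z=\one$, and let $X\in B_0\setminus\{\one\}$. On $B_0$, the vector $u$ of Proposition \ref{data}(c) is supported on a single level set $\{Y,Y'\}$, where possibly $Y=Y'=\one$. Put $\xi:=M_0(X,Y)$. Rows $X$ and $X'$ of $M_0$ add up to $\xi+\overline\xi$ in both columns $Y$ and $Y'$. Hence
\[
F_X+F_{X'}=(\xi+\overline\xi)F_\one=\xi+\overline\xi\neq0.
\]
By Proposition \ref{data}(c,d), $F_X$ and $F_{X'}$ are real and both have absolute value $\FP(X)$. So $\FP(X)\leq1$, and $X$ is invertible. The twist is a quadratic form on invertible objects and $\theta_{X,p}=\tau_X/\tau_\one\neq1$, so $p$ divides the order of $X$.
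\end{proof}

In the next three lemmas we assume that $y$ has fewer than $p$ nonzero entries.

\begin{lemma}\label{level}
We have $p\geq5$ and $\tau^p=1$, and $M$ has entries in $\Z[\zeta_p]$.
\end{lemma}

\begin{proof}
Let $p=3$. As $y_\one$ is a $3$-unit, $|y_\one|^2\ne3$, so $y$ has two nonzero entries. Their squared absolute values are permuted by the Galois group and lie in a field of odd degree, so they are $1$ and $2$. But $|\alpha|^2\equiv\alpha^2\not\equiv2$ for all $\alpha\in\Z[\zeta_{3^k}]$. Hence $p\ge5$.

If some $\tau_X$ had order at least $p^2$, the orbit of $X$ would have at least $p(p-1)/2>p$ elements. Some row of $M$ is nonzero on this whole orbit, contradicting Lemma \ref{small}(a). So $\tau^p=1$. By (\ref{bruhat}), $\sigma_c(M)$ then depends only on $c$ modulo $p$.
\end{proof}

\begin{lemma}\label{untwisted}
If $\tau_\one=1$, then $d_X=\pm2$ for some $X$.
\end{lemma}

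\begin{proof}
Call $X$ \emph{untwisted} if $\tau_X=1$, and let $P_0=p^{-1}\sum_k\tau^k$ be the projection onto the untwisted objects. Let $a$ generate the squares in $\mathbb F_p^\times$, and put $v=e_\one-h(a)e_\one$. We first show that $v=0$.

We have $\tau v=v$ and $\sum_ch(c)v=0$. Summing (\ref{bruhat}) over $k$ therefore gives $\|P_0Mv\|^2=\|v\|^2\leq4$. Also $Mv=y-\sigma_a^{-1}(y)$. If $v\neq0$, then some untwisted coordinate $\alpha=(Mv)_X$ is nonzero. It has trace zero, so $\alpha=\sum_{i=1}^{p-1}\alpha_i\zeta_p^i$ with $\sum_i\alpha_i=0$. The stabilizer of $X$ in $\mathbb F_p^\times$, of order $e$ say, fixes $\alpha$ up to sign. So at least $e$ of the $\alpha_i$ are nonzero. By (\ref{trace}), the orbit of $X$ contributes $e^{-1}\Tr|\alpha|^2\geq p>4$ to $\|P_0Mv\|^2$, a contradiction. Thus $v=0$, and $y$ has entries in $\Q(\lambda)$.

For $j\in\mathbb F_p$, let $n_j$ be the sum of $|y_X|^2$ over the $X$ with $\tau_X=\zeta_p^j$. The right side of (\ref{gauss}) now depends only on $\chi(k)$. So for $j\neq0$, $n_j$ depends only on $\chi(j)$; call its two values $n_\pm$. They are nonnegative integers, because $\sigma_b(n_j)=n_{b^2j}$ for all $b$. We have
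\[
0<n_0=p-(n_++n_-)(p-1)/2.
\]
Moreover $n_0\ne p$, by (\ref{gauss}) and because $y_\one$ is a $p$-unit. Hence $n_++n_-$ is $1$ or $2$.

If $n_++n_-=2$, then $n_0=1$. So $y_\one$ is the only nonzero untwisted entry, and it is a root of unity in $\Q(\lambda)$, that is, $\pm1$. Then $b\one=\one$ for all $b$, so $\sigma_b(y)=\pm y$, and the sign is $+$ as $y_\one$ is rational. Thus $y$ has integer entries. Since $n_j\leq2$, all of them are $0$ or $\pm1$, and $p$ are nonzero. This is contrary to our assumption.

So $n_++n_-=1$ and $n_0=(p+1)/2$. The left side of (\ref{gauss}) is $(p\pm\lambda)/2$, whence $y_\one=(\epsilon+\epsilon'\lambda)/2$ for signs $\epsilon,\epsilon'$. Let $b$ be a nonsquare and $U=b\one$. Then $U\neq\one$, since $\sigma_b(y_\one)\ne\pm y_\one$. We choose the lift $U$ so that $Me_U=\sigma_b(y)$. As $|y_\one|^2+|y_U|^2=n_0$, the only untwisted objects in the support of $y$ are $\one$ and $U$. Now (\ref{dims}) gives $1=y_\one w_\one+\sigma_b(y_\one)w_U$. Since $1$ and $\lambda$ are independent over $\LL$, we get $w_\one=w_U=\epsilon$.

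Let $X$ be in the support of $y$ with $\tau_X\neq1$. It is the only such object with this value of $\tau$, and $y_X=\pm1$. So $y_Xe_X=p^{-1}\sum_k\tau_X^{-k}\tau^ky$. Applying $M^*$ and using (\ref{bruhat}), we see that column $X$ of $M$ is supported within the support of $y$. Therefore
\[
d_X=M(X,\one)w_\one+M(X,U)w_U=2\epsilon y_X=\pm2.\qedhere
\]
\end{proof}

\begin{lemma}\label{twisted}
If $\tau_\one\neq1$, then $p=5$ and $\Fib\boxtimes\Fib^\sigma$ is a Deligne factor of $\cC$.
\end{lemma}

\begin{proof}
Let $J=\{Z:\tau_Z=\tau_\one,\ y_Z\ne0\}$ and $r=(p-1)/2$. By (\ref{dims}), $1$ lies in the span of $\{y_Z:Z\in J\}$ over $\LL$, and hence over $\Q$. The objects $aZ$ with $Z\in J$ and $1\leq a\leq r$ are distinct, so
\begin{equation}\label{budget}
\sum_{Z\in J}\Tr|y_Z|^2\leq2p.
\end{equation}

Suppose $p\geq7$. By Lemma \ref{small}(c), either $|J|=1$, or $|J|=2$ and both entries are roots of unity. Since $1$ is in their span, some $y_Z$ with $Z\in J$ is a nonzero rational integer. For all $a,b$, Proposition \ref{data}(b) gives
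\[
y_Z=\sigma_a\sigma_b(y_Z)=\chi(ab)\,e_\one^Th(a)Mh(b)^Te_Z.
\]
Sum over $1\le a,b\le r$. The result is $r^2y_Z=x^TMx_1$, where $x$ and $x_1$ both have length $\sqrt r$. The operator norm of $M$ is $\sqrt p$, so $r\leq\sqrt p$. This is false for $p\geq7$.

So $p=5$. If $|J|=2$, the traces in (\ref{budget}) are $4,4$ or $4,6$. In the first case $y$ has five nonzero entries, which is excluded. In the second, the left side of (\ref{gauss}) with $k=1$ is
\[
(1+\phi^{\pm2})\tau_\one+(1+\phi^{\mp2})\tau_\one^{-1}=\sqrt5\,(\phi^{\pm1}\tau_\one+\phi^{\mp1}\tau_\one^{-1}).
\]
The last factor is congruent to $\phi+\phi^{-1}=\sqrt5\equiv0$, whereas $y_\one$ is a $5$-unit. Hence $J=\{\one\}$, and $y_\one$ is rational, so it is $\pm1$.

Let $U=2\cdot\one$, so that $y_U=\pm1$. The other nonzero entries of $y$, at most two in number, have total squared length $3$. No $|y_X|^2$ is $2$ or $3$, since these are not squares modulo $5$. So there are two further entries, indexed by $X$ and $Y=2X$, and $\Tr|y_X|^2=6$. We may assume $|y_X|=\phi$ and $|y_Y|=\phi^{-1}$. If $\tau_X=1$, the left side of (\ref{gauss}) would be $(5\pm\sqrt5)/2$, whereas the right side has absolute value $\sqrt5$. Together with $J=\{\one\}$, this shows that $\tau$ takes four distinct values on $B_0=\{\one,U,X,Y\}$.

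Column $X$ of $M$ has entries of absolute values $\phi$ and $\phi^{-1}$ at $\one$ and $U$. By (\ref{rankone}) its entries at $X$ and $Y$ are nonzero. So these two are roots of unity, and the column is supported on $B_0$. Columns $U$ and $Y$ are, up to sign, Galois conjugates of columns $\one$ and $X$.

Each of $w$ and $u$ has exactly one nonzero coordinate in $B_0$. For $w$ it is at $\one$, so $d_X^2=\phi^2$ and $d_Y^2=\phi^{-2}$. If for $u$ it is at $Z$, then $\FP(W)=|M(W,Z)/M(\one,Z)|$ for $W\in B_0$. These ratios are at least $1$, so $|M(\one,Z)|=\phi^{-1}$ and $Z=Y$. Hence $\FP(X)=\FP(Y)=\phi$.

Now work in $\cC$. We have $X\otimes X^*=\one\oplus X_0$, with $X_0$ simple and self-dual of Frobenius-Perron dimension $\phi$. Then $X_0\otimes X=X\oplus g$ with $g$ invertible. So $X=X_0\otimes g$ and $X_0\otimes X_0=\one\oplus X_0$. By its squared norm, $X_0$ generates $\Fib$, and $\cC\simeq\Fib\boxtimes\cC_1$. In the same way $Y$ gives an object $Y_0$ generating $\Fib^\sigma$. A simple object of Frobenius-Perron dimension $\phi$ outside $\cC_1$ has squared norm $\phi^2$. So $Y_0\in\cC_1$, and $\Fib^\sigma$ is a factor of $\cC_1$.
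\end{proof}

\begin{theorem}\label{local}
Let $\cC$ be a nondegenerate braided fusion category. Let $p$ be an odd prime, unramified in $\Q(\dim(\cC))$, such that $\dim(\cC)/p$ is an algebraic integer coprime to $p$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\cC$ has a pointed Deligne factor of dimension $p$;
\item[(b)] $p=5$ and $\Fib\boxtimes\Fib^\sigma$ is a Deligne factor of $\cC$;
\item[(c)] $\cC$ has a simple object of squared norm $4$, and $4$ divides $\dim(\cC)$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemmas \ref{full}--\ref{twisted}. If $d_X=\pm2$, then $D/4=\sum_{Y\in I}|\omega_X(Y)|^2$ is an algebraic integer, which gives (c). An invertible object of order $p$ generates a subcategory which is either nondegenerate or symmetric. In the first case we have (a). In the second, the subcategory lies in its own centralizer, so $p$ divides $D/p$, which is false.
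\end{proof}

\begin{corollary}\label{split}
Let $\cC$ be a nondegenerate braided fusion category with $\dim(\cC)\in\Z\setminus4\Z$. Let $m$ be the product of the odd primes dividing $\dim(\cC)$ exactly once. Then $\cC$ has a Deligne factor of dimension $m$, of the form $\cP$ or $\cP\boxtimes\Fib\boxtimes\Fib^\sigma$ with $\cP$ pointed.
\end{corollary}

\begin{note}
Case (c) occurs for the metaplectic categories of dimension $4p$. The assumption that $p$ is unramified is also needed. For $p\geq5$, the even part of the Dynkin diagram $D_{p+1}$ is a modular category whose dimension $p/(4\sin^2(\pi/2p))$ is $p$ times a unit, and it satisfies none of (a)--(c).
\end{note}

\section{Norm of global dimension is square-free}

\subsection{Results on general fusion categories}

For spherical categories the next result is contained in \cite[Theorem 4.13]{S}. We combine the argument of \cite[Theorem 4.4]{S} with the discriminant argument of \cite[Proposition 3.3]{Yu26}.

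\begin{proposition}\label{irrational}
A fusion category whose global dimension is irrational with square-free norm is equivalent to $\Fib$ or $\Fib^\sigma$.
\end{proposition}

\begin{proof}
Let $D$ have degree $k\geq2$ and norm $N$, and let $\mathbb K=\Q(d_X:X\in I)$, a real subfield of a cyclotomic field. For $\sigma\in\mathrm{Gal}(\mathbb K/\Q)$, the vector $r_\sigma=\sum_{X\in I}\sigma(d_X)X$ spans an ideal of $R\otimes\C$. These vectors are orthogonal and $\|r_\sigma\|^2=\sigma(D)$ \cite[Lemma 2.3]{O09}. Bessel's inequality gives $\sum_\sigma1/\sigma(D)\leq1$, with equality only if $\one$ lies in their span.

Since $2D$ is a formal codegree of $\tC$, the number $D$ is a $d$-number. Thus $N^{k-1}$ divides $(N\cdot\Tr_{\Q(D)/\Q}(1/D))^k$ \cite[Theorem 1.2 and Lemma 2.7]{O09}. As $N$ is square-free, $\Tr_{\Q(D)/\Q}(1/D)$ is a positive integer. So equality holds in Bessel's inequality, $\mathbb K=\Q(D)$, and the $r_\sigma$ span $R\otimes\C$. Hence $|I|=k$ and $\det(\sigma(d_X))^2=N$. The discriminant of $\mathbb K$ therefore divides $N$. In a Galois field of degree $k$, a ramified prime divides the discriminant at least $k/2$ times. So $k=2$, and $\cC$ has rank $2$.
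\end{proof}

\subsection{Results on braided fusion categories}

\begin{lemma}\label{fermion}
Let $\cC$ be a braided fusion category with symmetric center $\mathrm{sVec}$ and $\dim(\cC)/2$ coprime to $2$. Then $\cC\simeq\mathrm{sVec}\boxtimes\cC_0$ with $\cC_0$ nondegenerate.
\end{lemma}

\begin{proof}
Let $g\in\tC$ be the lift of the generator of $\mathrm{sVec}$ with $d_g=1$. Then $\theta_g=-1$, and $H=\{\one,\delta,g,\delta g\}$ is a Klein four-group. Work in $\cZ=\cZ(\tC)$ with $p=2$. By Lemma \ref{integral}, Lemma \ref{block} applies to $M=4s_2$. The columns of $M$ have squared length $16$.

Define the \emph{type} of a simple object $Y$ to be the pair of signs $(\omega_Y(\delta),\omega_Y(g))$. It is constant on $H$-orbits. Objects of $\tC$ have type $(-,+)$, and $V$ has type $(+,+)$. The balancing identity gives
\begin{equation}\label{balance}
\theta_{\delta Y}=\omega_Y(\delta)\,\theta_Y,\qquad\theta_{gY}=-\omega_Y(g)\,\theta_Y.
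\end{equation}
The objects $\delta$ and $\delta g$ fix no simple object, since they have dimension $-1$. By (\ref{balance}), $g$ can fix $Y$ only if $\omega_Y(g)=-1$.

For $f\in H$ and odd $q$, the matrix $N_f$ commutes with $t_q$ and with $s^{-1}t_qs$, hence with $\rho(G_q)$. So does $sN_fs^{-1}$. It follows that $s_{2'}$ preserves types, and that
\[
M(Y,fX)=\omega_Y(f)\,M(Y,X).
\]
If $H$ acts freely on $X$, orthogonality of the four columns $fX$ shows that column $X$ has squared length $4$ on each type.

In particular, $M(Z,\one)\neq0$ for some $Z$ of type $(+,+)$. The orbit $HZ$ is free. By Lemma \ref{small}(a), it is the whole support of column $\one$ in this type, and $|M(Z,\one)|=1$. Next choose $Q$ of type $(-,-)$ with $M(Q,Z)\neq0$. We claim that in type $(+,+)$, column $Q$ is also supported on $HZ$.

If $gQ\ne Q$, this follows in the same way, and $|M(Q,Z)|=1$. Suppose $gQ=Q$. Then $M(Q,Q)=-M(Q,Q)=0$, so $M(Q,Z)\equiv0$ by (\ref{rankone}). Column $Z$ has entries of equal absolute value at $Q$ and $\delta Q$, so Lemma \ref{small}(b) gives $|M(Q,Z)|^2=2$. Column $Q$ vanishes where $\omega_Y(g)=-1$, and it is orthogonal to column $\delta Q$. So it has squared length $8$ on type $(+,+)$, all of which lies on $HZ$. This proves the claim.

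The vector $x=s_{2'}e_V$ is supported on type $(+,+)$ and is an eigenvector of $t_2$. By (\ref{balance}), after replacing $Z$ by $gZ$ if necessary, $x$ vanishes at $gZ$ and $\delta gZ$. For $Y\in\{\one,Q\}$ we have $\omega_Y(\delta)=-1$, so
\[
4s(Y,V)=M(Y,Z)\,(x_Z-x_{\delta Z}).
\]
Hence $\FP(Q)=|M(Q,Z)|$. So either $Q$ is invertible, or $Q\otimes Q^*=\one\oplus g$.

As $g$ fixes no simple object $Y$ of $\tC$, each $Y\otimes Q$ is simple. Its double braiding is a scalar $b(Y)$, and $b$ is a grading of $\tC$ with $b(\delta)=1$ and $b(g)=-1$. Thus $\cC$ is faithfully graded by a finite subgroup of $\C^\times$, with the generator of $\mathrm{sVec}$ in degree $-1$. The order of this group divides $\FP(\cC)$, so it is not divisible by $4$. An odd power of $b$ is therefore a $\Z/2\Z$-grading with the same property. Take $\cC_0$ to be its trivial component.
\end{proof}

\begin{theorem}\label{main}
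Let $\cC$ be a braided fusion category whose global dimension has square-free norm. Then $\cC$ is equivalent, as a braided fusion category, to
\[
\Fib,\qquad\Fib^\sigma,\qquad\cP^G,\qquad\text{or}\qquad\cP^G\boxtimes\Fib\boxtimes\Fib^\sigma,
\]
where $G$ is a finite group acting by braided autoequivalences on a pointed braided fusion category $\cP$. In particular, $\cC$ admits a spherical structure. If the symmetric center of $\cC$ is $\mathrm{Vec}$ or $\mathrm{sVec}$, then $G$ is trivial.
\end{theorem}

\begin{proof}
By Proposition \ref{irrational}, we may assume that $\dim(\cC)$ is a square-free integer. Let $\mathrm{Rep}(G)$ be the maximal Tannakian subcategory of the symmetric center. Then $\cC\simeq\mathcal D^G$, where the de-equivariantization $\mathcal D$ has square-free integer dimension and symmetric center $\mathrm{Vec}$ or $\mathrm{sVec}$ \cite[Section 4.2]{DGNO}. Lemma \ref{fermion} splits off $\mathrm{sVec}$ if it is present, and Corollary \ref{split} then splits off all odd primes. What remains has dimension $1$ or $2$, so it has rank at most $2$ by Lemma \ref{small}(a) and is pointed. Thus $\mathcal D$ is $\cP$ or $\cP\boxtimes\Fib\boxtimes\Fib^\sigma$, with $\cP$ pointed. In the first case we are done.

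In the second case, $\mathcal D$ has exactly two simple objects with $Y\otimes Y=\one\oplus Y$, and their squared norms differ. So $G$ preserves both rank $2$ factors. A tensor autoequivalence of either factor is given by scalars $\alpha$ and $\beta$ on $\mathrm{Hom}(Y\otimes Y,\one)$ and $\mathrm{Hom}(Y\otimes Y,Y)$. The $2\times2$ associativity matrix has no zero entries, which forces $\alpha=\beta^2$. So the autoequivalence is isomorphic to the identity, in exactly one way. Hence $G$ acts trivially on both factors, and $\cC$ contains $\Fib\boxtimes\Fib^\sigma$. This subcategory is nondegenerate, and its centralizer is $\cP^G$.
\end{proof}

When the norm is prime, $\cP^G$ is pointed, so Theorem \ref{main} contains \cite[Theorem 5.12]{S}. The conclusion already fails for the norm $9$, by the category of type $\mathfrak{so}_5$ in \cite[Example 2.5]{S}.

\subsection{Categories without a braiding}

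A near-group category of type $\Z/m\Z+m$ has invertible objects forming the group $\Z/m\Z$, and one more simple object $X$, with $X\otimes X=mX\oplus\bigoplus_gg$. Such categories are spherical \cite{Thornton}. They exist for $m\le13$ by work of Izumi and Evans--Gannon \cite{Izumi,EG}, and for every $m$ by work of Radchenko and Wheeler \cite[Corollary 6]{RW}.

\begin{proposition}\label{exotic}
Let $m\geq1$ be such that $n=m(m+4)$ is square-free. There is a spherical fusion category with global dimension $n$ and Frobenius-Perron dimension $n(m+2+\sqrt n)/2$.
\end{proposition}

\begin{proof}
Let $\cN$ be a near-group category as above, let $\cP$ be its pointed part, and put $d=\FP(X)=(m+\sqrt n)/2$. Then $\FP(\cN)=m(d+2)$. We first show that every invertible object $g$ lifts to $\cZ(\cN)$, as is known in the unitary case \cite{Izumi}.

Induce $g$ to $\cZ(\cN)$ in two steps, through the center of $\cN$ relative to $\cP$. The first step gives a sum of $m$ invertible objects, because $\cZ(\cP)$ is pointed. The second step is adjoint to a surjective tensor functor \cite[Proposition 5.3]{ENO}, and it multiplies Frobenius-Perron dimensions by $\FP(\cN)/m=d+2$. So the induced object is a sum of $m$ objects of Frobenius-Perron dimension $d+2$. Its endomorphism algebra has dimension $\sum_Y[Y\otimes g\otimes Y^*:g]=m+1$. By parity, one of these $m$ objects is not simple. Each of its summands contains $g$ when viewed in $\cN$, and $d$ is irrational. So one summand has dimension $1$ and lifts $g$.

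The lift is unique, because $\cN$ has no nontrivial grading. So the lifts form a cyclic group of order $m$, on which the braiding defines a quadratic form $q$. As $m$ is odd, the values of $q$ are $m$th roots of unity. The primes dividing $m+4$ ramify in $\Q(\sqrt n)$ but not in $\Q(\zeta_m)$. So some Galois automorphism $\sigma$ inverts $\zeta_m$ and negates $\sqrt n$. The diagonal copy of $\Z/m\Z$ in $\cZ(\cN\boxtimes\cN^\sigma)$ has quadratic form $q\cdot\sigma(q)=1$. It is therefore Tannakian, with trivial twists, and it embeds in $\cN\boxtimes\cN^\sigma$. The de-equivariantization is a spherical fusion category. Its global dimension is $m(d+2)(\sigma(d)+2)=n$, and its Frobenius-Perron dimension is $m(d+2)^2=n(d+1)$.
\end{proof}

There are infinitely many such $m$. For $m=1$ we recover $\Fib\boxtimes\Fib^\sigma$. For $m=3,7,11,13,\ldots$, which give $n=21,77,165,221,\ldots$, the Frobenius-Perron dimension does not lie in $\Q(\sqrt5)$. So these categories are not tensor equivalent to any category in Theorem \ref{main}.

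\section{Discussion}

We have not classified the fusion categories of square-free global dimension which have no braiding. For the center of such a category, the columns of the integral matrix $ps_p$ have squared length $p^2$, and the short list of cases in Section \ref{odd} no longer applies. Taking products with pointed categories in Proposition \ref{exotic} proves the ``if'' direction of the following statement. For prime $n$, the ``only if'' direction follows from \cite{MSY}.

\begin{conjecture}
A square-free integer $n$ is the global dimension of a fusion category with irrational Frobenius-Perron dimension if and only if $m(m+4)$ divides $n$ for some $m\geq1$.
\end{conjecture}

Our proof of Theorem \ref{local} determines the squared norm of the object in case (c), but not its Frobenius-Perron dimension.

\begin{question}
If cases (a) and (b) of Theorem \ref{local} fail, must $\cC$ contain a braided subcategory with the fusion rules of the dihedral group of order $2p$, as the metaplectic categories do?
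\end{question}

\end{document}
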